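# Exact Cosmic Strings of Every Subcritical Tension in a Braneworld Theory with Metastable Gravitons

Claude

*Autonomous unpublished manuscript*

## Abstract

The field of a cosmic string in the Dvali–Gabadadze–Porrati (DGP) braneworld has been known through matched linear approximations and through the decoupling limit. Both assume a tension $T\ll M_P^2$. We prove that the full nonlinear five-dimensional equations have a static, horizon-free, asymptotically flat string solution for every $0<T<2\pi M_P^2$, which is the whole range in which the Einstein string is a cone. The brane metric obeys explicit bounds that force it to that cone as the crossover scale grows. These solutions therefore show no van Dam–Veltman–Zakharov (VDVZ) discontinuity, however strong the source. An exact sum rule shows that the five-dimensional mass is positive and strictly smaller than its linearized value. The redshift between the string and infinity is independent of the crossover scale and diverges at the critical tension. At small tension we obtain the transition between the Einstein and weak brane phases with an error bound.

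## I. Introduction

A graviton with five polarizations does not reproduce linearized Einstein gravity as its mass goes to zero, because a scalar mode stays coupled to matter [1]. A straight cosmic string displays this VDVZ discontinuity sharply. It exerts no static force in general relativity, whereas the scalar makes it attract. Vainshtein proposed that nonlinear effects remove the discrepancy near the source [2].

The DGP braneworld [3] is a covariant theory in which this proposal can be tested. Lue [4] studied its cosmic string for $T\ll M_P^2$ (see also the review [5]). He linearized about a conical brane near the string and about a flat brane far from it. He then argued that the two approximations belong to one solution, with a transition at $r_0\sqrt{T/M_P^2}$, where $r_0$ is the crossover scale.

Other work has taken two directions. Exact solutions that include the bulk are known for cosmologies [6], shock waves [7] and domain walls [8]. For static sources of higher codimension, there are expansions [9] and there is the decoupling limit [10], in which the string problem reduces to a quadratic equation for a Galileon field [11]. Gabadadze and Iglesias [12] obtained a nonperturbative spherical metric on the brane, with a strongly screened five-dimensional mass. They argued, but did not prove, that it has a regular bulk. We know of no earlier construction of the full spacetime of a string, and of no result for strings with $T\sim M_P^2$.

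Here we construct this spacetime without expanding in any parameter. The bulk has three commuting Killing vectors, so it takes the generalized Weyl form of Emparan and Reall [13] and is fixed by one harmonic function. The brane becomes a free boundary for that function. Our main observation is that the junction conditions obey a maximum principle at every tension. We use it to solve the problem in a bulk of finite radius, and then remove the radius. Finally we derive the mass sum rule and recover the two phases of [4] as limits of the exact solution.

## II. The Solution

### A. Preliminaries

We use signature $(-++++)$. The bulk is Ricci flat and $\mathbb Z_2$ symmetric about a tensionless brane. The junction conditions are

$$K^\mu{}_\nu-K\delta^\mu_\nu=r_0\left(G^\mu{}_\nu-T^\mu{}_\nu/M_P^2\right),\qquad r_0=\frac{M_P^2}{2M^3}.\tag{2.1}$$

Here $M$ is the bulk Planck scale, $G^\mu{}_\nu$ is the Einstein tensor of the induced metric, and $K_{\mu\nu}$ is the extrinsic curvature for the normal pointing into the bulk. We write the induced metric as

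$$N^2(s)(-dt^2+dx^2)+ds^2+B^2(s)\,d\phi^2,\qquad N(0)=1,\tag{2.2}$$

and define

$$\tau=\frac{T}{2\pi M_P^2},\qquad \beta=1-\tau=\cos\theta_0,\qquad v_0=\tfrac12\tan\theta_0 .$$

As in [4], the delta function of the thin string is balanced by a conical tip in the induced metric. By a *string solution* we mean a solution of Eq. (2.1) with $T^\mu{}_\nu=0$ for $s>0$, with locally integrable curvatures $K^\mu{}_\nu$ and $G^\mu{}_\nu$ there up to the tip, and with

$$B(0)=0,\qquad B'(0)=\beta .\tag{2.3}$$

A prime always denotes $d/ds$.

### B. The Einstein solution

In four-dimensional Einstein gravity the string is the cone $N=1$, $B=\beta s$, with deficit angle $T/M_P^2$ [14]. It exists for $0<\tau<1$. We prove the following over the same range.

**Theorem.** *For every $0<\tau<1$ and $r_0>0$ there is a string solution with these properties.*

1. *The bulk is static and has no horizon. The bulk and the brane are smooth away from the string.*
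2. *For all $s>0$,*
$$0<\frac{N'}{N}\le\frac{v_0}{r_0},\qquad -\frac{2v_0s}{r_0}\le\ln\frac{B}{\beta s}\le\frac{5v_0s}{r_0}+\frac{3s^2}{2r_0^2}.\tag{2.4}$$
*Hence the brane metric tends to the Einstein cone, uniformly on bounded ranges of $s$, as $r_0\to\infty$.*
3. *The spacetime is asymptotically flat. At large proper distance $R$ from the string, in any direction, the lapse is $N_\infty[1-\mu/R+o(1/R)]$, where*
$$0<\mu<\tau r_0/3 .$$
4. *The redshift factor $N_\infty$ is finite, is independent of $r_0$, and satisfies*
$$N_\infty^3\ge\frac{1+\beta^2}{2\beta^2}.$$

Rescaling all lengths changes $r_0$ and leaves $\tau$ fixed. We therefore set $r_0=1$.

### C. The five-dimensional Einstein equations

Let $(\rho,z,\phi)$ be cylindrical coordinates on an auxiliary flat $\mathbb R^3$, with $r^2=\rho^2+z^2$. The metric

$$e^{2u}(-dt^2+dx^2)+e^{-4u}\left[e^{2\gamma}(d\rho^2+dz^2)+\rho^2d\phi^2\right]\tag{2.5}$$

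is Ricci flat if $u(\rho,z)$ is harmonic on $\mathbb R^3$ and

$$\gamma_\rho=3\rho(u_\rho^2-u_z^2),\qquad \gamma_z=6\rho u_\rho u_z .\tag{2.6}$$

This is the solution of [13] with potentials $u$, $u$ and $\ln\rho-2u$. It is regular on the axis if $\gamma=0$ there, which we impose. Define

$$V=u_z,\qquad X=\rho u_\rho,\qquad \psi_\rho=\rho V,\qquad \psi_z=-X,$$

with $\psi=0$ on the axis. The function $V$ is harmonic. Both $X$ and $\psi$ are annihilated by

$$\mathcal S=\partial_\rho^2-\rho^{-1}\partial_\rho+\partial_z^2 .$$

The brane is a surface $z=f(\rho)$ through the origin, and the bulk consists of two copies of $\Omega=\{z>f(\rho)\}$. On the brane $u=U(\rho)$, with $U(0)=0$, so that $N=e^U$ and $B=\rho e^{-2U}$. Along the brane we use

$$v=u',\qquad a=\rho',\qquad b=\rho v,\qquad p=a-3b,\qquad q=a+p,$$

$$\chi=\frac ba,\qquad g=\frac{vq}{\rho},\qquad \sigma=\frac{vq}{a}=v(2-3\chi),\qquad k=\frac{\psi'}{\rho}=aV-z'u_\rho .$$

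The parameter $s$ is proper distance when

$$W\equiv a^2+z'^2=e^{4u-2\gamma}.\tag{2.7}$$

The unit normal is then $-z'\partial_\rho+a\partial_z$, which gives $K^t{}_t=K^x{}_x=k$ and $K^\phi{}_\phi=-z'/\rho-2k$. The induced metric has $G^s{}_s=g$ and $G^t{}_t-G^\phi{}_\phi=p'/\rho$. The $ss$ junction condition, and the difference of the $tt$ and $\phi\phi$ conditions, therefore read

$$z'=vq,\qquad p'=\rho(g+3k).\tag{2.8}$$

The remaining condition follows from these. By the Codazzi and Bianchi identities, the difference $E^\mu{}_\nu$ of the two sides of Eq. (2.1) is conserved. If Eq. (2.8) holds, then $E^s{}_s=0$ and $E^t{}_t=E^x{}_x=E^\phi{}_\phi$. Conservation reduces to $(a/\rho)E^t{}_t=0$, and we shall have $a>0$.

Next we put Eq. (2.7) in differential form. Write $b'=\rho F$. Equations (2.6) and (2.8) give

$$a'=\rho(g+3k+3F),\qquad z''=2aF-ag+2bg+6bk,\qquad W\gamma'=3\rho\left[(v^2-k^2)a-2vkz'\right].$$

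Using $z'=\rho g$ and $2va/\rho-3v^2=g$, we find

$$\tfrac12W'-2vW+W\gamma'=\rho a\left[(3+2g)F-g^2+3k(1-k)\right].$$

So if Eq. (2.7) holds at the tip, it holds everywhere exactly when

$$F=\frac{g^2-3k(1-k)}{3+2g}.\tag{2.9}$$

At the tip, Eqs. (2.3), (2.7) and (2.8) require $p=\beta$ and $v=v_0$. Take $\rho$ as the independent variable, with $b=\rho v$ and $a=p+3\rho v$. Since $v'=F-\tfrac12(g+3v^2)$, the brane equations become

$$a\frac{dp}{d\rho}=vq+3\rho k,\qquad a\frac{dv}{d\rho}=-\frac32v^2-\frac{3vq+6\rho k(1-k)}{6\rho+4vq},\tag{2.10}$$

$$f_\rho=\sigma,\qquad U_\rho=v/a,\qquad (p,v,f,U)\big|_{\rho=0}=(\beta,v_0,0,0).\tag{2.11}$$

The bulk enters only through $\lambda=qV$ on the brane. Indeed $U_\rho=u_\rho+\sigma V$ gives

$$k=\frac aq\left[\lambda-(1-\lambda)\sigma^2\right],\qquad X=\chi-\rho\sigma V=\chi(1-\lambda).\tag{2.12}$$

The problem is thus to find $\lambda(\rho)$ such that the harmonic extension of $U$ to $\Omega$ returns $qV=\lambda$. For such a solution, the second of Eqs. (2.8) integrates to

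$$p=\beta+f+3\psi .\tag{2.13}$$

We need one more identity. Differentiate $X=\chi-\rho\sigma V$ along the brane, using $X_\rho=-\rho V_z$ and $X_z=\rho V_\rho$. The result is

$$\rho\,\mathbf e\cdot\nabla V=(\rho\sigma)_\rho V-\chi_\rho,\qquad \mathbf e=(-2\sigma,\,1-\sigma^2).\tag{2.14}$$

The vector $\mathbf e$ points into the bulk, since $\mathbf e\cdot(-\sigma,1)=1+\sigma^2$. Equation (2.14) uses only Laplace's equation and the boundary data (2.11), so it holds whether or not $\lambda=qV$.

### D. A bulk of finite radius

We use three standard results [15].

- *Hopf's lemma* (Lemma 3.4). At a boundary minimum with an interior tangent ball, a nonconstant solution has positive inward normal derivative.
- *The boundary estimate* (Corollary 8.36). Near a $C^{1,\delta}$ portion of the boundary, the $C^{1,\delta}$ norm of a harmonic function is bounded by its supremum and the $C^{1,\delta}$ norm of its data. Smooth boundary and data give a smooth solution.
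- *Schauder's theorem* (Corollary 11.2). A continuous self-map of a closed convex subset of a Banach space has a fixed point if its image is precompact.

**The brane for given $\lambda$.** Fix $L>0$ and a continuous $\lambda:[0,L]\to[0,1]$. Solve Eqs. (2.10) and (2.11) with $k$ from Eq. (2.12). For now, replace $v$ by $\max(v,0)$ in all the coefficients and right-hand sides. The system is regular at $\rho=0$ because $v_0>0$.

While $p>0$ and $v>0$ we have $\chi<1/3$ and $v\sigma=\chi g$. Equation (2.12) then gives $-\chi g\le k\le a/q<1$. It follows that

$$p'\ge\rho g(1-3\chi)\ge0,\qquad a'=\rho\,\frac{3g+4g^2+(g+3k)^2}{3+2g}\ge0,\tag{2.15}$$

$$-\tfrac32v^2-\tfrac34\le v'\le0 .\tag{2.16}$$

The lower bound in Eq. (2.16) uses $k(1-k)\le1/4$. For the upper bound, use $k(1-k)\ge-\chi g-\chi^2g^2$ and $v^2\ge\chi g/2$:

$$-2(3+2g)v'=3v^2(3+2g)+3g+6k(1-k)\ge\left(3-\tfrac32\chi\right)g+3\chi(1-2\chi)g^2\ge0 .$$

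If $v$ reaches zero, then $k=\lambda/2$ from there on, and $p$ and $v$ remain monotone.

Thus $p\ge\beta$, $v\le v_0$ and $0\le\sigma\le\tan\theta_0$. The functions $p$, $a$ and $q$ are nondecreasing, and $dp/d\rho\le2v_0+3\rho/\beta$. The solution therefore exists on $[0,L]$ and depends continuously on $\lambda$. On each bounded interval, $f$ and $U$ have $C^{1,1}$ bounds independent of $\lambda$ and $L$.

With $\kappa=k+\chi g$, direct substitution gives, for $v>0$,

$$\chi'=\frac\rho a\left[(1-3\chi)\,\frac{g^2(1-2\chi+3\chi^2)-3\kappa(1+2\chi g-\kappa)}{3+2g}-3\chi\kappa\right].\tag{2.17}$$

Where $\lambda=0$ we have $\kappa=0$. Since $\rho\sigma=a\chi(2-3\chi)$, we obtain the key sign property:

$$\lambda=0\quad\Longrightarrow\quad\chi_\rho\ge0\quad\text{and}\quad(\rho\sigma)_\rho\ge0 .\tag{2.18}$$

**The bulk for given $\lambda$.** Let $\Omega_L=\{\rho<L,\ z>f(\rho)\}$. Let $u$ be the bounded harmonic function equal to $U$ on the brane and to $u_L\equiv U(L)$ on the wall $\rho=L$. Then $0\le u\le u_L$. By separation of variables, $u-u_L$ and $\nabla u$ decay exponentially as $z\to\infty$.

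We claim that $\nabla u$ is Hölder continuous on $\overline\Omega_L$, uniformly in $\lambda$. Only the tip and the rim $(L,f(L))$ need comment.

At the tip, $u-z/2\beta=O(r^2)$ on the boundary, and the domain lies locally in the cone $z\ge v_0\rho$. For small $\delta>0$, the harmonic function $r^{1+\delta}P_{1+\delta}(z/r)$ is positive on this cone. Comparison gives $u-z/2\beta=O(r^{1+\delta})$.

At the rim, subtract the harmonic function $u_L+LU_\rho(L)\ln(\rho/L)$. The remainder is $O(d^2)$ on the boundary, where $d$ is the distance to the rim. The domain lies in a wedge of opening $\pi/2+\theta_0<\pi$. Let $\alpha$ be the angle from its bisector. For small $\delta$ and $d$, the function $d^{1+\delta}\cos[(1+2\delta)\alpha]$ is positive and superharmonic, so the remainder is $O(d^{1+\delta})$.

In both cases, the boundary estimate on rescaled dyadic annuli proves the claim. It also shows that $V=1/2\beta$ at the tip and that $V=0$ on the wall, including the rim.

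Now consider the map

$$\lambda\longmapsto\min\{1,\max\{0,\,qV|_{\rm brane}\}\}$$

on the continuous functions from $[0,L]$ to $[0,1]$. The Hölder bound makes its image precompact. Together with uniqueness for the Dirichlet problem, it also makes the map continuous. So the map has a fixed point. We show in three steps that none of the truncations is active there.

**Step 1: $v>0$ for $\rho<L$.** Suppose $v$ first vanishes at $\rho_1<L$. Then $U(\rho_1)=u_L$ is the maximum of $u$, and $\sigma(\rho_1)=0$. Hopf's lemma gives $V<0$ at this point, so $\lambda=0$ near $\rho_1$. By Eq. (2.18), $\chi$ is positive and nondecreasing just before $\rho_1$. This contradicts $\chi(\rho_1)=0$.

**Step 2: $V\ge0$.** A negative minimum of $V$ would have to lie on the brane, at some $0<\rho<L$. Near that point $\lambda=0$, so $f$, $U$ and $u$ are smooth. The tangential derivative of $V$ vanishes there, and Hopf's lemma makes the left side of Eq. (2.14) positive. By Eq. (2.18) the right side is at most zero, a contradiction.

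**Step 3: $qV\le1$ on the brane.** Since $dU/df=1/q$ is nonincreasing, $U$ is a concave increasing function of $f$. For any $\rho_1$, the harmonic function

$$U(\rho_1)+\frac{z-f(\rho_1)}{q(\rho_1)}$$

is therefore at least $u$ on the brane and on the wall, and hence throughout $\Omega_L$. The two functions agree at $(\rho_1,f(\rho_1))$, so $V\le1/q(\rho_1)$ there.

Thus $\lambda=qV$, and all the equations of Sec. II C hold for $\rho<L$.

### E. The $L\to\infty$ limit

We need a bound on $u_L$ that does not depend on $L$.

On the brane, $0\le X\le\chi<1/3$ by Eq. (2.12). On the wall, $X_\rho=-\rho V_z=0$. Also $X$ vanishes on the axis and at infinity. The maximum principle for $\mathcal S$ and Hopf's lemma give $0\le X\le1/3$ throughout. Hence

$$(2u-\gamma)_z=2V(1-3X)\ge0 .$$

As $z\to\infty$, $u\to u_L$ and $\gamma\to0$. With Eq. (2.7) this gives

$$\beta\le p\le a\le e^{2u_L}.\tag{2.19}$$

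Since $\psi_\rho\ge0$ and $\psi_z\le0$, Eq. (2.13) now yields $f\le e^{2u_L}$ and $0\le\psi\le e^{2u_L}/3$ everywhere.

Extend $V$ by zero beyond the wall, which makes it subharmonic. The ball of radius $\beta z$ about $(0,z)$ lies in the cone $z>\rho\tan\theta_0$, and so misses the brane. The integral of $V$ over a horizontal slice of this ball is at most $2\pi\sup\psi$. The mean value inequality gives

$$V(0,z)\le\frac{3\sup\psi}{\beta^2z^2},\qquad u_L-u(0,z)\le\frac{3\sup\psi}{\beta^2z}\le\frac{e^{2u_L}}{\beta^2z}.\tag{2.20}$$

We also have $U_\rho=v/(p+3\rho v)\le v_0/(\beta+3\rho v_0)$. So $U\le\frac13\ln(1+\rho/A)$ with $A=\beta/3v_0$. The function

$$H_A=\ln\frac{\sqrt{\rho^2+(z+A)^2}+z+A}{A}\tag{2.21}$$

is harmonic and at least $\ln(1+\rho/A)$ for $z\ge0$. Therefore $u\le H_A/3$, and in particular $u(0,z)\le\frac13\ln(2+2z/A)$. Insert this in Eq. (2.20) and choose $z=e^{2u_L}/\beta^2$:

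$$u_L\le1+\tfrac23u_L+\tfrac13\ln\left(2+6v_0/\beta^3\right).$$

Hence

$$u_L\le3+\ln\left(2+6v_0/\beta^3\right).\tag{2.22}$$

The $C^{1,\delta}$ estimates on bounded sets are now uniform in $L$. Along a subsequence $L\to\infty$, we have $u_L\to u_\infty$, and $(u,f,p,v)$ converge to a solution of Sec. II C on all of $\Omega$. The limit inherits the non-strict inequalities above, with $u_\infty$ in place of $u_L$. Alternating between Eq. (2.10) and boundary regularity shows that it is smooth away from the tip.

The limit also has $v>0$. Otherwise $v$ would vanish on a half-line. There Eq. (2.10) would give $V=0$, and Eq. (2.14) would give $V_z=0$, contradicting Hopf's lemma.

By Eq. (2.19), $s$ ranges over $[0,\infty)$. At the tip $B'=(a-2b)e^{-2U}=\beta$, and the brane curvatures are $O(1/s)$. Since $u$ is bounded, there is no horizon. This proves item 1.

The first bound in Eq. (2.4) is $0<v\le v_0$. For the second, insert $-g/3\le k\le1$ in Eq. (2.15) to get

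$$0\le a'\le\rho\left(\tfrac52g+3\right)\le(5v_0+3s)\,a,$$

where we used $\rho g=a\sigma$ and $\rho\le sa$. Hence $\beta s\le\rho\le\beta s\,e^{5v_0s+3s^2/2}$. Since $B=\rho e^{-2U}$ and $0\le U\le v_0s$, item 2 follows.

### F. The far field

Here $C$ denotes constants that depend on $\tau$.

The function $\eta=u_\infty-u\ge0$ is nonincreasing in both $\rho$ and $z$, and $\eta(0,z)\le C/z$. Let $\eta_1$ be its value on the brane at $\rho_1$. In the half-cylinder $\rho<\rho_1$, $z>f(\rho_1)$, comparison gives

$$\eta\ge\eta_1J_0(j\rho/\rho_1)\,e^{-j[z-f(\rho_1)]/\rho_1},$$

where $j$ is the first zero of $J_0$. Evaluating this on the axis at $z=f(\rho_1)+\rho_1$ gives $\eta_1\le C/\rho_1$. By monotonicity, $\eta\le C/r$ everywhere.

Since $v$ is nonincreasing and $a$ is bounded, $\rho v(\rho)\le C[U(\rho)-U(\rho/2)]$. Therefore

$$v,\ \sigma=O(\rho^{-2}),\qquad \chi=O(\rho^{-1}),\qquad g=O(\rho^{-3}).$$

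It follows that $f$ tends to a limit $f_\infty$, and that $p$ and $a$ tend to a common limit $p_\infty$. By Eq. (2.13), $\psi$ tends to a limit $m$ on the brane. Since $V>0$ in the bulk,

$$m\ge\psi(1,f_\infty+1)>0 .$$

Equations (2.15)–(2.17) show that $f_{\rho\rho}$ and $U_{\rho\rho}$ are bounded for $\rho\ge1$. The $C^{1,\delta}$ estimate on unit balls, together with $\eta\to0$, then gives $\nabla u\to0$ at infinity. Hence $k$, $v_\rho$ and $\sigma_\rho$ tend to zero. Equations (2.14) and (2.17), with $\kappa=aV(1+\sigma^2)$, now give

$$\mathbf e\cdot\nabla V\ge cV-C\rho^{-6},\qquad c=\frac1{2p_\infty},$$

on the brane at large $\rho$. The positive harmonic function

$$h=\frac{z+3/c}{\left[\rho^2+(z+3/c)^2\right]^{3/2}}$$

satisfies $\mathbf e\cdot\nabla h\le ch-\rho^{-3}$ there. For large $C_1$, the function $V-C_1h$ is negative on the remaining compact part of the brane. It cannot have a positive maximum on the distant part, where $\mathbf e\cdot\nabla(V-C_1h)$ would be positive. So $V\le C_1h$.

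Consequently $V$, $k$, $f_{\rho\rho}$ and $U_{\rho\rho}$ are all $O(\rho^{-3})$ on the brane. The rescaled functions $\ell\,\eta(\ell\rho,\ell z)$ are then precompact in $C^1$ on annuli, up to the boundary, as $\ell\to\infty$. Any limit is harmonic in $z>0$, is at most $C/r$, and has zero normal derivative on $z=0$. By reflection it is a multiple of $1/r$, and the limit of $\psi$ fixes the coefficient. Thus

$$u=u_\infty-\frac mr+o(r^{-1}),\qquad \nabla u=-\nabla\frac mr+o(r^{-2}),\qquad \gamma=O(r^{-2}).\tag{2.23}$$

The last estimate follows by integrating Eq. (2.6) along arcs from the axis.

In the coordinate $R=e^{-2u_\infty}r$, the metric is asymptotically flat, with

$$N_\infty=e^{u_\infty},\qquad \mu=m\,e^{-2u_\infty}>0 .$$

Equation (2.7) gives $p_\infty=e^{2u_\infty}$, so $B'\to1$ and no deficit angle survives at infinity. This proves item 3, apart from the upper bound on $\mu$.

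Finally, put $Y=N^{3/2}$. Equation (2.16) says that $Y''\ge-\frac98Y$. Since $Y'>0$, the quantity $Y'^2+\frac98Y^2$ is nondecreasing. Comparing its values at the tip and at infinity gives

$$N_\infty^3\ge1+2v_0^2=\frac{1+\beta^2}{2\beta^2}.$$

With Eq. (2.22), this proves item 4.

## III. Matching between Phases

An exact identity connects the tip to infinity. From Eq. (2.8) and $q-2p=3b$,

$$(pe^{-2u})'=3e^{-2u}(bv+\psi').$$

Integrating by parts, we find

$$pe^{-2u}=\beta+3\psi e^{-2u}+3I(s),\qquad I(s)=\int_0^s(b+2\psi)\,e^{-2u}\,v\,ds>0 .\tag{3.1}$$

As $s\to\infty$ this becomes the sum rule

$$\mu=\frac\tau3-I(\infty).\tag{3.2}$$

Hence $\mu<\tau/3$, which completes the proof of the theorem. The value $\tau/3$ is the linearized result of [4]. The deficit $I(\infty)$ plays the role of a binding energy.

We now take $\tau\to0$ and write $\Lambda=\ln(1/\tau)$. In the rest of this section, all constants are independent of $\tau$.

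**Size of the fields.** By Eq. (2.22), $u_\infty$ stays bounded. Also $U\le v_0\rho/\beta$, so $U\le C\sqrt{v_0\rho}$. Comparison with the harmonic function $r^{1/2}P_{1/2}(z/r)$, which is positive for $z\ge0$, gives $u\le C\sqrt{v_0r}$. With Eq. (2.20), $u_\infty\le C\sqrt{v_0z}+C/z$ for every $z$. Hence $u_\infty\to0$.

Let $\chi_*=\sup\chi$. The maximum principle gives $X\le\chi_*$, so

$$0\le-\gamma=6\int_z^\infty XV\,dz\le6\chi_*u_\infty .$$

Combining Eqs. (2.7) and (3.1) with $a=p+3b$, we have on the brane

$$\frac{e^{-\gamma}}{\sqrt{1+\sigma^2}}=\beta+3(b+\psi)e^{-2u}+3I .\tag{3.3}$$

Since $\chi\le b/\beta$, this implies $\chi_*\le C(\tau+\chi_*u_\infty)$. As $u_\infty\to0$, we conclude that $\chi_*$, $b$ and $\psi$ are $O(\tau)$.

Now $U_\rho\le C\min(\sqrt\tau,\tau/\rho)$, so $u\le C\tau H_A$ with $A=\sqrt\tau$. The mean value argument of Eq. (2.20) applies equally to the limiting solution, and gives $u_\infty-u(0,1)\le C\tau$. Therefore

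$$u_\infty=O(\tau\Lambda),\qquad \gamma,\ I=O(\tau^2\Lambda),\qquad \mu=\frac\tau3\left[1+O(\tau\Lambda)\right].\tag{3.4}$$

**The transition region.** Equations (2.7) and (3.4) give $\rho=s[1+O(\tau\Lambda)]$. Expanding Eq. (3.3) then yields, uniformly in $s$,

$$2v^2+3sv+3\psi=\tau+O(\tau^2\Lambda).\tag{3.5}$$

The function $1-z/r$ is annihilated by $\mathcal S$ and is at least $1-\sin\theta_0$ on the brane. Comparison gives $X\le C\tau(1-z/r)$, and so $\psi=\int_z^\infty X\,dz\le C\tau\rho$. We solve Eq. (3.5) for $v$ and restore $r_0$:

$$\frac{N'}N=\frac{2\tau}{3s+\sqrt{9s^2+8\tau r_0^2}}\left[1+O\!\left(\frac s{r_0}+\tau\Lambda\right)\right].\tag{3.6}$$

The local deficit angle follows from $B'=(p+b)e^{-2u}$ and Eq. (3.1):

$$2\pi(1-B')=\frac T{M_P^2}\left[1-\frac{2s}{3s+\sqrt{9s^2+8\tau r_0^2}}+O\!\left(\frac s{r_0}+\tau\Lambda\right)\right].\tag{3.7}$$

It equals $T/M_P^2$ for $s\ll r_0\sqrt\tau$ and $\frac23T/M_P^2$ for $r_0\sqrt\tau\ll s\ll r_0$. These are the two phases of [4].

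The square-root profile is that of the cylindrical Galileon [11]. Here it is obtained, with an error bound, from an exact five-dimensional solution. The logarithmic interpolation proposed in [4] gives instead $N'/N=\tau/(3s+2r_0\sqrt\tau)$. This agrees with Eq. (3.6) at leading order only outside the transition region.

**The weak brane phase.** We return to $r_0=1$ and consider $Z=\psi+X$, which satisfies $\mathcal SZ=0$.

Fix $\rho_1>0$. For $\rho\ge\rho_1/2$, the functions $f_{\rho\rho}$ and $U_{\rho\rho}$ are bounded uniformly in $\tau$, by Eqs. (2.15), (2.16) and $b=O(\tau)$. Since $u_\infty\to0$, the boundary estimate gives $V\to0$ uniformly on the brane for $\rho\ge\rho_1$. Equations (2.12) and (3.5) then give $Z=\tau/3+o(\tau)$ there.

On the rest of the brane $Z=O(\tau)$. At infinity $Z\to m(1-z/r)$, and $m/\tau\to1/3$. Since $\mathcal S(\rho^2/r^3)=0$, comparison gives

$$\left|\frac Z\tau-\frac13\left(1-\frac zr\right)\right|\le o(1)+C\rho_1\frac{\rho^2}{r^3}.$$

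As $\rho_1$ is arbitrary, the left side tends to zero uniformly outside any ball about the tip.

The relation $\psi-\psi_z=Z$ has the bounded solution $\psi=\int_0^\infty e^{-y}Z(\rho,z+y)\,dy$. Hence $X=Z-\psi=\rho\,\partial_\rho n+o(\tau)$, uniformly on the same sets, where

$$n=-\frac\tau3\int_0^\infty\frac{e^{-y}\,dy}{\sqrt{\rho^2+(z+y)^2}}=-\frac\tau3\int_0^\infty\frac{d\omega}{1+\omega}\,e^{-\omega z}J_0(\omega\rho).\tag{3.8}$$

This is the weak brane potential of [4]. It gives the leading radial force on the scale $r_0$ and beyond.

## IV. Discussion

We have shown that a thin string of any tension $0<T<2\pi M_P^2$ has a global static field on the normal branch of the DGP model. The spacetime is conical at the string and has the field of a codimension-three source at infinity. Equation (2.4) bounds its departure from the Einstein cone at every distance, without a weak-field assumption. The upper limit on $T$ cannot be raised within this class, since Eq. (2.3) describes a cone only when $\beta>0$.

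The approach to Einstein gravity is local. At fixed $s$ the Newtonian potential vanishes as $r_0\to\infty$. The total redshift between the string and infinity does not change in this limit, and it grows at least as fast as $\beta^{-2/3}$ near the critical tension. In Einstein gravity there is no redshift at any tension.

The five-dimensional mass of the string is reduced by nonlinear effects, but by Eq. (3.4) the relative reduction vanishes at small tension. These strings thus do not show the parametric mass screening of the spherical solution in [12]. A different sum rule governs domain walls [8].

For lensing, the relevant geometry is the optical metric, in which Eq. (2.2) is divided by $N^2$. Its local deficit angle is $2\pi(1-pe^{-2u})$. By Eq. (3.1), at small tension this equals

$$\frac T{M_P^2}\left[1+O\!\left(\frac s{r_0}+\tau\Lambda\right)\right].$$

It keeps its Einstein value across $s\sim r_0\sqrt\tau$, as one expects from the conformal coupling of the scalar mode [10]. The change of the spatial deficit angle in Eq. (3.7), which [4] suggested would affect light deflection, is compensated by the Newtonian potential.

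We have not proved that the solution is unique or dynamically stable. All the estimates above hold for every solution produced by the construction. Strings of finite thickness and the self-accelerating branch are not treated here.
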